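\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{The sand at one vertex of a planar graph\\ and the sandpile density of hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the expected height of a recurrent sandpile at any single vertex of any finite planar graph in terms of one loop-erased excursion of random walk from that vertex. The formula has the same shape for every degree, and it passes to limits in which the boundary is not negligible. We use it to write the wired sandpile density of every regular hyperbolic lattice as an explicit, geometrically convergent series in the Green's function. This addresses a question of Kassel and Wilson. For the trivalent lattices we obtain the whole height distribution. A Gauss--Bonnet form of the answer contains an area term proportional to the curvature. When that term vanishes, the densities $37/24$, $17/8$ and $10/3$ of the flat lattices follow from a linear equation.
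\end{abstract}

\section{Sandpiles and loops}

In the abelian sandpile model, grains of sand sit on the vertices of a finite connected graph. A vertex holding at least as many grains as its degree topples, passing one grain along each of its edges. Grains that reach a distinguished sink are lost. If we keep adding grains at random and toppling, the system settles into the uniform distribution on the \textit{recurrent} configurations \cite{Dhar}, which are in bijection with the spanning trees \cite{MD}. The most basic statistic of this steady state is the expected \textit{height}, or number of grains, at a vertex.

The bijection is not local, and this statistic has proved hard to compute. Priezzhev \cite{Priezzhev} reduced the height probabilities on $\Z^2$ to multiple integrals. That the mean is $17/8$ was established much later \cite{PPR,KW}, through its relation to loop-erased random walk (see \cite{LP}). Kenyon and Wilson \cite{KW} introduced a general method, based on differentiating a twisted Green's function, for finding connection probabilities of spanning forests in an annulus. Wilson \cite{Wilson2} applied it to local sandpile events.

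Kassel and Wilson \cite{KaW} then found a short formula, using planar duality, for the \textit{total} amount of sand on a planar graph. Dividing by the number of vertices gives the density of any periodic Euclidean lattice. In a hyperbolic lattice a positive fraction of any finite piece lies on its boundary, so the total does not determine the density in the bulk. That density is $q/2$ on the $q$-regular tree \cite{DM}, and Kassel and Wilson asked for it on other planar hyperbolic lattices.

We give a formula for each vertex separately. Let $o$ be a vertex of degree $q$, other than the sink $s$, in a finite plane graph. Call the edges at $o$ \textit{spokes}. In a uniform spanning tree directed towards $s$, let $A_j$ be the probability that $o$ leaves by spoke $j$, and let $c(o)$ be the expected number of edges directed into $o$. Both are elementary electrical quantities.

Now run a simple random walk from $o$ until it returns to $o$ or reaches $s$. If it returns by a spoke different from the one by which it left, we say that it \textit{makes a loop}. Erasing the cycles formed along the way then leaves a simple cycle $C$ through $o$. The \textit{inside} of $C$ is the side not containing $s$. Let $A_{\rm in}$ and $A_{\rm out}$ be the sums of $A_j$ over the spokes strictly inside and strictly outside $C$. Our main result is that the height $h(o)$ satisfies
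\begin{equation}\label{main}
\E\,h(o)=\frac{q-1+c(o)}{2}+\frac q2\,\E\big[A_{\rm out}-2A_{\rm in};\ \text{loop}\big].
\end{equation}
The last term is linear in the winding of the walk before erasure, so it can be written with the Green's function alone. This is done in \eqref{explicit}.

For the lattice $\{p,q\}$, in which $q$ faces with $p$ sides meet at each vertex, \eqref{main} gives the wired sandpile density
\begin{equation}\label{density}
\bar\sigma=\frac q2+\frac12\,\E\big[q+1-3a;\ \text{loop}\big],
\end{equation}
where $a$ is the number of faces at $o$ that lie inside $C$. We evaluate \eqref{density} as a series along a single ray in \eqref{series}. We also show that on every hyperbolic lattice
\begin{equation}\label{bounds}
\frac q2<\bar\sigma\le\frac q2+\frac{q}{2p^2}\,.
\end{equation}
The left side is the value for the tree, and the right side is the expression that is exact for the flat lattices.

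These results have limits. We do not sum the hyperbolic series in closed form. At vertices of degree four or more we find the mean height and not its whole law. We prove nothing about avalanche exponents.

Section~\ref{forests} reduces the mean height to a question about three spokes, and Section~\ref{three} answers that question. The identity proved there is a form of Kenyon and Wilson's formula for four nodes in an annulus \cite{KW}, for which we give a short proof. The new step is to sum it over all triples of spokes, which we do in Section~\ref{vertex}. Sections~\ref{hyperbolic}--\ref{free} treat the infinite lattices, and Section~\ref{open} lists some questions.

\section{Heights and two-component forests}\label{forests}

Let $\G$ be a finite connected plane graph with sink $s$. Multiple edges are allowed, but self-loops are not. Number the spokes at $o$ counterclockwise by $1,\dots,q$, and let $v_i$ be the other endpoint of spoke $i$. Let $\Delta$ be the graph Laplacian. Write $G$ for the inverse of $\Delta$ with row and column $s$ removed, and $\Gamma$ for the inverse with both $o$ and $s$ removed, each extended by zero. With $g=G(o,o)$,
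\begin{equation}\label{Gamma}
\Gamma(x,y)=G(x,y)-G(x,o)G(o,y)/g\,.
\end{equation}

Let $\F$ be the set of spanning forests with two trees, one containing $o$ and the other containing $s$. Probabilities of forest events refer to the uniform measure on $\F$. The \textit{branch} of spoke $i$ is the forest path from $v_i$ to $\{o,s\}$. Write $i\to k$ if it enters $o$ by spoke $k$, and $i\to s$ if it ends at $s$. By Wilson's algorithm \cite{Wilson1}, the branch is a loop-erased random walk stopped at $\{o,s\}$. We therefore have
\[
\Lambda_{ik}:=\Pr[i\to k]=\Gamma(v_i,v_k),\qquad
\kappa_i:=\Pr[i\to s]=1-\sum_k\Lambda_{ik}\,.
\]

If $i\to k$ with $i\ne k$, then spoke $i$ and its branch form a simple cycle through $o$. Removing spoke $k$ from the forest and inserting spoke $i$ gives a forest in which $k\to i$. We call this bijection the \textit{swap}. It changes neither the cycle nor the tree containing $s$.

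Adding a spoke $j$ with $j\to s$ to a forest gives a spanning tree in which $o$ leaves by $j$, and every spanning tree arises once in this way. By the Matrix-Tree Theorem, $|\F|$ is $g$ times the number of spanning trees. Hence
\[
A_j=g\kappa_j\qquad\text{and}\qquad g\,\E J=1,\qquad\text{where } J=\#\{j: j\to s\}.
\]

The height distribution is determined by $J$:
\begin{equation}\label{heightlaw}
\Pr[h(o)=h]=g\Pr[J\ge q-h]\qquad(0\le h\le q-1).
\end{equation}
This is equivalent to Priezzhev's description of the heights \cite{Priezzhev}, and we recall why it holds. In Dhar's burning test \cite{Dhar}, the sink burns first, and any other vertex may burn once its height is at least the number of edges joining it to unburnt vertices. A stable configuration is recurrent exactly when every vertex burns. Let $U$ be the set that burns while $o$ is held back. Then a stable configuration is recurrent if and only if two conditions hold:
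\begin{itemize}
\item its restriction away from $o$ is recurrent on the graph with $o$ and $s$ identified;
\item $h(o)$ is at least $q$ minus the number of spokes leading to $U$.
\end{itemize}
Apply the exploration bijection (see \cite[Section~6]{KaW} or \cite{JW}) to the identified graph, always querying edges into the tree of $s$ first. It matches the restrictions with the forests in $\F$, in such a way that $U$ is the vertex set of the tree of $s$. This gives \eqref{heightlaw}.

Since $\sum_{h=q-J}^{q-1}h=\frac12J(q-1)+\frac12J(q-J)$, it follows that
\[
\E\,h(o)=\frac{q-1}{2}+\frac g2\,\E[J(q-J)]\,.
\]
The product $J(q-J)$ counts the pairs $(i,j)$ with $j\to s$ and $i\to k$ for some spoke $k$. After we add spoke $j$, the pairs with $k=i$ become the tree edges directed into $o$. Their contribution to $g\,\E[J(q-J)]$ is therefore
\begin{equation}\label{children}
c(o)=\sum_i\big(G(v_i,v_i)-G(v_i,o)\big),
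\end{equation}
where the value comes from the usual identification of directed edge probabilities with currents \cite[Section~4]{KaW}. In the other pairs $i$, $j$ and $k$ are distinct, and the swap shows that the roles of $i$ and $k$ are symmetric. Thus
\begin{equation}\label{reduction}
\E\,h(o)=\frac{q-1+c(o)}{2}+g\sum_j\ \sum_{\{i,k\}\not\ni j}\Pr[i\to k,\ j\to s]\,,
\end{equation}
where the inner sum is over unordered pairs of distinct spokes. So far we have not used planarity.

\section{Three spokes and a winding number}\label{three}

Fix three spokes $i,j,k$ in counterclockwise order, and set
\[
Z_k=\Pr[i\to j,\ k\to s],\qquad
P_k=\Pr[i\to j,\text{ with spoke $k$ inside the cycle}].
\]
Define $Z_i,P_i$ and $Z_j,P_j$ by permuting the letters cyclically. We claim that
\begin{equation}\label{triple}
Z_k=\kappa_k\Lambda_{ij}-(\kappa_iP_i+\kappa_jP_j+\kappa_kP_k)\,.
\end{equation}
The left side involves two branches at once, while each factor on the right involves only one. The rest of this section proves \eqref{triple}.

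We first define a winding number. Take a simple path in the dual graph from a face at $o$ to a face at $s$, chosen so that it visits no face at $o$ after its start. It then crosses no spoke. Extend it to an arc from $o$ to $s$, and number the spokes so that the arc leaves $o$ in the corner between spokes $q$ and $1$. Let $x_ny_n$ be the edges that it crosses, with $x_n$ on its right. For a walk $\omega$, let $w(\omega)$ be the number of steps from some $x_n$ to $y_n$, minus the number of such steps in the opposite direction.

For a walk from $v_i$ stopped at $\{o,s\}$, define the \textit{displacement}
\[
D(\omega)=
\begin{cases}
k-i+q\,w(\omega)&\text{if $\omega$ enters $o$ by spoke $k$,}\\
-i+q\,w(\omega)&\text{if $\omega$ ends at $s$.}
\end{cases}
\]
Suppose $\omega$ is a simple path that forms a cycle with spoke $i$. Then $w(\omega)=0$ if the distinguished corner is outside the cycle. If that corner is inside, $w(\omega)$ is $+1$ or $-1$ according to the orientation of the cycle. So $|D(\omega)|$ is the number of corners at $o$ inside the cycle, and $D(\omega)$ is positive exactly when these corners run counterclockwise from the first spoke to the last.

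Loop erasure does not change the displacement on average. Indeed, a walk consists of its loop erasure together with a closed walk inserted at each vertex of that path. Reverse all these closed walks. This preserves the probability of the walk, its loop erasure, and the set of vertices that it visits, and it negates their contribution to $w$.

Let $d_{ij},d_{jk},d_{ki}$ be the numbers of corners between our three spokes, counted counterclockwise, so that they add up to $q$. Let $M_{ij}$ be the expectation of $D$, for the walk from $v_i$, on the event that it ends by spoke $j$. The loop erasure has displacement $d_{ij}$ if spoke $k$ is outside the cycle, and $d_{ij}-q$ if it is inside. Hence
\begin{equation}\label{M}
M_{ij}=d_{ij}\Lambda_{ij}-qP_k\,,\qquad M_{ji}=-M_{ij}\,,
\end{equation}
and likewise for the other two pairs. Let $m_i$ be the expectation of $D$, for the walk from $v_i$, on the event that it ends at $s$.

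We use the two-walk case of Fomin's identity \cite{Fomin}. In a weighted directed graph, let $W(u,b)$ be the total weight of the walks from $u$ to an absorbing vertex $b$. For starting points $u_1,u_2$ and distinct absorbing vertices $b_1,b_2$, the identity reads
\[
W(u_1,b_1)W(u_2,b_2)-W(u_1,b_2)W(u_2,b_1)=W^{\circ}(b_1,b_2)-W^{\circ}(b_2,b_1)\,.
\]
Here $W^\circ(b,b')$ is the total weight of the pairs consisting of a walk from $u_1$ to $b$ and a walk from $u_2$ to $b'$ that avoids the loop erasure of the first. The identity holds for arbitrary edge weights for which the sums converge absolutely.

Replace $o$ by one absorbing vertex and one starting vertex for each spoke, and make $s$ absorbing. Give each walk a weight equal to its probability times $z^{D}$. This is a product of edge weights, and the sums converge for $z$ near $1$. Start the walks at spokes $i$ and $k$, and let them end at spoke $j$ and at $s$. At $z=1$, Wilson's algorithm identifies the terms on the right side with forest probabilities, including the joint law of the two branches. We obtain
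\begin{equation}\label{F0}
\kappa_k\Lambda_{ij}-\kappa_i\Lambda_{jk}=Z_k-Z_i\,.
\end{equation}

Next we differentiate at $z=1$. Reversing the erased loops preserves the avoidance condition, so on the right side each walk may be replaced by its loop erasure. If $i\to j$ and $k\to s$, then spoke $k$ is outside the cycle, and the branch of $i$ has displacement $d_{ij}$. Similarly, if $k\to j$ and $i\to s$, then the branch of $k$ has displacement $-d_{jk}$.

Let $Y_k$ be the expected displacement of the branch of $k$ on the event $\{i\to j,\ k\to s\}$, and define $Y_i,Y_j$ cyclically. By the swap, $Y_i$ is also the expected displacement of the branch of $i$ on $\{k\to j,\ i\to s\}$. The derivative of Fomin's identity is therefore
\[
\kappa_kM_{ij}+\kappa_iM_{jk}+(\Lambda_{ij}m_k-\Lambda_{jk}m_i)
=d_{ij}Z_k+d_{jk}Z_i+(Y_k-Y_i)\,.
\]
Add this equation to its two cyclic permutations. The terms in parentheses, which record the winding of the paths to the sink, cancel. After dividing by two we have
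\begin{equation}\label{F1}
\kappa_kM_{ij}+\kappa_iM_{jk}+\kappa_jM_{ki}=d_{ij}Z_k+d_{jk}Z_i+d_{ki}Z_j\,.
\end{equation}

By \eqref{F0} and its permutations, the three differences
\[
Z_k-\kappa_k\Lambda_{ij},\qquad Z_i-\kappa_i\Lambda_{jk},\qquad Z_j-\kappa_j\Lambda_{ki}
\]
have a common value $t$. Substituting \eqref{M} into \eqref{F1} gives
\[
q\,t=-q\,(\kappa_iP_i+\kappa_jP_j+\kappa_kP_k)\,,
\]
which is \eqref{triple}.

\section{The expected height at a vertex}\label{vertex}

Adding the three versions of \eqref{triple} gives
\[
Z_i+Z_j+Z_k=\kappa_i(\Lambda_{jk}-3P_i)+\kappa_j(\Lambda_{ki}-3P_j)+\kappa_k(\Lambda_{ij}-3P_k)\,.
\]
The double sum in \eqref{reduction} is the sum of the left side over all triples of spokes. Since $g\kappa_j=A_j$, the last term of \eqref{reduction} equals
\begin{equation}\label{summed}
\sum_j A_j\sum_{\{i,k\}\not\ni j}\Big(\Pr[i\to k,\ j\text{ outside}]-2\Pr[i\to k,\ j\text{ inside}]\Big).
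\end{equation}
A walk from $o$ leaves by each spoke with probability $1/q$, and each unordered pair $\{i,k\}$ occurs in two orders with equal probability. So \eqref{summed} is $\frac q2\,\E[A_{\rm out}-2A_{\rm in};\text{ loop}]$. This proves \eqref{main}.

To remove the loop erasure from the formula, take $i>k$. Let $N_{ik}$ be the probability that $i\to k$ and that the distinguished corner is inside the cycle. On $\{i\to k\}$ the branch has $w=1$ if this corner is inside and $w=0$ otherwise. Thus $N_{ik}$ is the expectation of $w$ for the unerased walk from $v_i$, on the event that it ends by spoke $k$. On that event the expected number of steps along a given edge from $x$ to $y$ is $\Gamma(v_i,x)\Gamma(y,v_k)$. Therefore
\begin{equation}\label{N}
N_{ik}=\sum_n\Big(\Gamma(v_i,x_n)\Gamma(y_n,v_k)-\Gamma(v_i,y_n)\Gamma(x_n,v_k)\Big).
\end{equation}
Let $B_{ik}$ be the sum of $A_j$ over $k<j<i$, and let $B'_{ik}=1-A_i-A_k-B_{ik}$. The spokes counted by $B'_{ik}$ are inside the cycle when the distinguished corner is, and otherwise those counted by $B_{ik}$ are inside. Formula \eqref{main} becomes
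\begin{equation}\label{explicit}
\E\,h(o)=\frac{q-1+c(o)}2+\sum_{i>k}\Big[\Lambda_{ik}(B'_{ik}-2B_{ik})+3N_{ik}(B_{ik}-B'_{ik})\Big].
\end{equation}
Every quantity here is given in terms of the Green's function.

For an example, take the complete graph on four vertices. Here $c(o)=1/2$. The only possible loop is the triangle avoiding $s$, and the walk makes it with probability $1/12$. For this loop $A_{\rm out}=1/2$ and $A_{\rm in}=0$. So \eqref{main} gives $5/4+1/16=21/16$, which agrees with a direct count of the sixteen recurrent configurations.

\section{Hyperbolic lattices}\label{hyperbolic}

Consider the lattice $\{p,q\}$ with $p,q\ge3$ and $1/p+1/q<1/2$. We use some standard facts, all found in \cite{LyP}. The lattice is nonamenable, so simple random walk has spectral radius $\varrho<1$. Its Green's function $G$, normalized by $\Delta G=I$, is therefore finite and satisfies
\begin{equation}\label{decay}
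G(x,y)\le\frac{\varrho^{\,\operatorname{dist}(x,y)}}{q(1-\varrho)}\,.
\end{equation}
Each tree of the wired uniform spanning forest has one end \cite{LMS}. By a theorem of J\'arai and Werning \cite{JW}, the sandpile measures on wired exhaustions then converge to a limit that does not depend on the exhaustion. The sandpile density $\bar\sigma$ is the mean height in this limit.

Remove the ball of radius $n$ about $o$ and take the infinite component of what remains. Contracting this component to a sink gives a plane graph $\G_n$. For a cycle that avoids the sink, the inside is the bounded side. Rotation about $o$ is a symmetry of $\G_n$, so $A_j=1/q$ for every $j$. The Green's function of $\G_n$ increases to $G$. Put $g=G(o,o)$. By symmetry $G(v_i,v_i)=g$ and $G(v_i,o)=g-1/q$, so \eqref{children} gives $c(o)\to1$.

A loop with $a$ corners inside has $a-1$ spokes inside and $q-a-1$ outside. Thus
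\[
q\,(A_{\rm out}-2A_{\rm in})=q+1-3a\,.
\]
An excursion that returns to $o$ in the infinite lattice stays away from the sink of $\G_n$ for all large $n$. Bounded convergence in \eqref{main} now proves \eqref{density}.

We next evaluate the two terms of \eqref{density}. Define $\Gamma$ on the infinite lattice by \eqref{Gamma}. The walk from $o$ escapes with probability $1/(qg)$. It returns by its initial spoke with probability $\Gamma(v_1,v_1)=2/q-1/(q^2g)$. So the probability of making a loop is
\begin{equation}\label{ell}
\ell=1-\frac2q-\frac{q-1}{q^2g}\,.
\end{equation}

For the arc of Section~\ref{three}, take a geodesic ray in the dual lattice, started from its last visit to a face at $o$. The distance from $o$ to its $n$th edge $x_ny_n$ grows linearly in $n$. Since $0\le\Gamma\le G$, the bound \eqref{decay} shows that the terms of \eqref{N} decay geometrically. It also shows that the number of crossings is integrable on the event of return, so the derivation of \eqref{N} remains valid.

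The distinguished corner lies inside the loop with probability $\frac2q\sum_{i>k}N_{ik}$, and by symmetry so does each of the other corners. Hence $\E[a;\text{ loop}]=2\sum_{i>k}N_{ik}$. We conclude that
\begin{equation}\label{series}
\boxed{\ \bar\sigma=\frac q2+\frac{q+1}{2}\,\ell
-3\sum_{n\ge1}\ \sum_{i>k}\Big(\Gamma(v_i,x_n)\Gamma(y_n,v_k)-\Gamma(v_i,y_n)\Gamma(x_n,v_k)\Big)\ }
\end{equation}
with $\ell$ given by \eqref{ell} and $\Gamma(x,y)=G(x,y)-G(x,o)G(o,y)/g$.

When $q=3$ this determines all three height probabilities. By \eqref{heightlaw}, $\Pr[h(o)=0]$ is $g$ times the probability that the forest contains no spoke. By the transfer current theorem \cite{LyP}, the latter probability is $\det(I-\Lambda)$. In the limit, the off-diagonal entries of $\Lambda$ equal $\ell/2$, and $I-\Lambda$ has row sums $1/(3g)$. Its eigenvalues are therefore $1/(3g)$, once, and $1/(3g)+3\ell/2=1/2$, twice. So on every hyperbolic lattice $\{p,3\}$,
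\[
\Pr[h=0]=\frac1{12}\,,\qquad \Pr[h=1]=\frac{11}{6}-\bar\sigma\,,\qquad \Pr[h=2]=\bar\sigma-\frac{11}{12}\,.
\]

\section{Curvature and rationality}\label{curvature}

Let $C$ be a cycle with $|C|$ edges that encloses $F$ faces, and let $a_v$ be the number of corners inside $C$ at its vertex $v$. Suppose that $V'$ vertices and $E'$ edges lie strictly inside. Then
\[
pF=qV'+\sum_{v\in C}a_v=2E'+|C|\qquad\text{and}\qquad V'-E'+F=1\,.
\]
Eliminating $V'$ and $E'$ gives the discrete Gauss--Bonnet formula
\begin{equation}\label{GB}
\sum_{v\in C}\Big(\frac12-\frac{a_v}{q}\Big)=1+KF\,,\qquad K=\frac p2-\frac pq-1\,.
\end{equation}
The constant $K$ is zero for the flat lattices and positive for the hyperbolic ones.

Let $G_C$ be the submatrix of $G$ indexed by the vertices of $C$. In $\G_n$, the forests in $\F$ that contain all of $C$ except a specified spoke are counted by the minor of $\Delta$ with $C$ and $s$ removed. By Jacobi's identity they form a fraction $\det G_C/g$ of $\F$. Passing to the limit, the loop of the excursion from $o$ equals $C$, in one orientation or the other, with probability
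\begin{equation}\label{cycleprob}
\frac{2\det G_C}{qg}\,.
\end{equation}
This does not depend on which vertex of $C$ is $o$.

We may therefore use the mass transport principle \cite[Chapter~8]{LyP}. In the form we need, it says the following. If each cycle shares an invariant weight among its vertices by an invariant rule, then the amount received by $o$ does not depend on the rule, provided the sums converge absolutely. Comparing the shares in \eqref{GB} with equal shares gives
\[
\E\Big[\frac12-\frac aq;\ \text{loop}\Big]=\E\Big[\frac{1+KF}{|C|};\ \text{loop}\Big].
\]
Substituting in \eqref{density}, we obtain
\begin{equation}\label{curv}
\bar\sigma=\frac q2-\frac{q-2}{4}\,\ell+\frac{3q}{2}\,\E\Big[\frac{1+KF}{|C|};\ \text{loop}\Big].
\end{equation}

Formula \eqref{curv} also holds for the three flat lattices. There $c(o)\to1$ because the current across an edge tends to $1/q$ \cite[Section~7]{KaW}. By recurrence, Wilson's algorithm may be rooted at $o$. The loop is then distributed as the cycle formed by adding a random spoke to the uniform spanning tree, with no loop when that spoke is already present. In particular $\ell=1-2/q$, and the probability of a given cycle is again independent of its base point.

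A spanning unicycle with cycle $C$ arises from $|C|$ pairs consisting of a tree and an edge. So $\E[1/|C|;\text{ loop}]$ is the unicycle ratio $\tau$ of \cite{KaW}, where it is shown that $\bar\sigma=q/2+q\tau/2$. Since $K=0$, equation \eqref{curv} closes:
\[
\frac{q\tau}{2}=-\frac{(q-2)^2}{4q}+\frac{3q\tau}{2}\,,\qquad\text{so}\qquad
\bar\sigma=\frac q2+\frac{(q-2)^2}{8q}\,.
\]
For $q=3,4,6$ this gives the known values $37/24$, $17/8$ and $10/3$. In the hyperbolic case the same computation does not close: $g$ is finite, and the area $F$ enters.

\section{Comparison with free boundary conditions}\label{free}

It remains to prove \eqref{bounds}. The last term of \eqref{reduction} counts spanning unicycles whose cycle passes through $o$ and is joined to the sink by a path leaving from $o$, divided by the number of spanning trees. For a fixed cycle $C$, Wilson's algorithm shows that this ratio in $\G_n$ converges to
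\[
u_o(C)=\det G_C\cdot\sum_j\Pr[\text{the walk from $v_j$ never meets $C$}]\,.
\]
The minors of the Green's function of $\G_n$ increase with $n$, so the ratios are bounded by $q\det G_C$. This bound is summable over $C\ni o$ by \eqref{cycleprob}. Hence
\[
\bar\sigma-\frac q2=\sum_{C\ni o}u_o(C)=\sum_{C\ni o}\frac{u(C)}{|C|}\,,\qquad
\text{where } u(C)=\sum_{v\in C}u_v(C),
\]
the second equality being mass transport. By transience $u(C)>0$, which gives the lower bound in \eqref{bounds}.

The number $u(C)$ is the limiting ratio of unicycles with cycle $C$ to spanning trees. Equivalently, it is the probability that the wired uniform spanning forest contains all of $C$ apart from one specified edge. The free forest stochastically dominates the wired one \cite[Chapter~10]{LyP}. So $u(C)\le u^{\rm f}(C)$, where $u^{\rm f}$ is the same probability for the free forest.

The planar dual of a free piece of $\{p,q\}$ is a wired piece of $\{q,p\}$. Under this duality, a unicycle with cycle $C$ becomes a two-component forest in which the tree not containing the sink spans the faces inside $C$. Fix a face $f$, and let $g^*$ be the diagonal value of the Green's function of $\{q,p\}$. Let $S$ be the tree of $f$ in the limit of the uniform forests rooted at $f$ and the sink. It is almost surely finite \cite{LMS}. By duality, it spans the inside of a given cycle $C$ around $f$ with probability $u^{\rm f}(C)/g^*$.

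There are $q/p$ faces per vertex. Sharing the weight of each cycle among the faces inside it, rather than among its vertices, gives
\[
\sum_{C\ni o}\frac{u^{\rm f}(C)}{|C|}=\frac qp\;g^*\,\E\frac1{|S|}\,.
\]
In a finite tree the numbers $1-\frac12\deg_S(x)$ add up to one. One more mass transport therefore gives $\E[1/|S|]=1-\frac12\E\deg_S(f)$. Each of the $p$ dual edges at $f$ belongs to $S$ with probability $2/p-1/(p^2g^*)$, by the computation preceding \eqref{ell} applied to $\{q,p\}$. Thus
\[
g^*\,\E\frac1{|S|}=g^*-\frac p2\Big(\frac{2g^*}{p}-\frac1{p^2}\Big)=\frac1{2p}\,.
\]
The sum for the free forest is therefore exactly $q/(2p^2)$, and this is the upper bound in \eqref{bounds}. For instance, the heptagonal lattice $\{7,3\}$ has $3/2<\bar\sigma\le75/49$, and the pentagonal lattice $\{5,4\}$ has $2<\bar\sigma\le52/25$.

\section{Open problems}\label{open}

Can the series \eqref{series} be summed in terms of finitely many values of the Green's function for some hyperbolic lattice? For fixed $q$, does $\bar\sigma$ decrease with $p$?

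\medskip

By \eqref{heightlaw}, the whole height distribution at a vertex is encoded in the law of $J$, and we have computed its second moment. Is there a formula of polynomial size in $q$ for its generating function? A count of the same kind, with $o$ replaced by a large connected set, is central to Bou-Rabee's proof that avalanches on $\Z^2$ are finite \cite{BR}. The power law expected for their radius is not addressed here.

\medskip

The proof of \eqref{triple} uses planarity through the cyclic order of the spokes and the winding number. What replaces \eqref{main} on a surface of higher genus?

\end{document}
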